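\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Cn}{\mathbb C^n}
\newcommand{\rl}{\mathbb R}
\newcommand{\sn}{\mathbf S^n}
\newcommand{\bn}{\mathbf B^{n+1}}
\newcommand{\id}{\mathbf I}
\newcommand{\cont}{\mathcal C}
\newcommand{\hol}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\sH}{\mathscr H}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\cdisc}{\overline\Delta}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}
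\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\intr}{\operatorname{int}}

\title{The hulls of a perturbed $n$-sphere in $\Cn$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gupta and Wawrzyniak showed that a $\cont^3$-small perturbation $S\subset\Cn$ of the unit sphere of $\C\times\rl^{n-1}$ bounds an $(n+1)$-ball $M$ foliated by analytic disks, and that $M$ is smooth or real analytic when $S$ is. Under a quantitative analyticity hypothesis, they identified $M$ with the envelope of holomorphy and the polynomially convex hull of $S$. We give a short proof, which obtains all the disks from one contraction and does not quote the local theory of elliptic CR singularities. It needs only $\cont^2$-smallness, and it identifies both hulls without any analyticity. One estimate in the original statement, the $\cont^2$-closeness of $M$ to the flat ball, is false as written. We give a counterexample and prove two corrected forms.
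\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and statement of result}
Two hulls are naturally attached to a compact set $K\subset\Cn$. The \emph{envelope of holomorphy} $\widetilde K$ is the spectrum of the algebra $\hol(K)$ of germs of holomorphic functions along $K$. The \emph{polynomially convex hull} $\widehat K$ consists of the points at which every polynomial is bounded by its maximum modulus on $K$. Both are hard to compute, and the usual way to find points in them is to attach analytic disks to $K$.

Bishop \cite{Bi} found such disks near each elliptic CR singularity of a real $n$-manifold in $\Cn$. They fill out an $(n+1)$-manifold, whose regularity at the singular points is a delicate matter. It was settled for $n=2$ by Kenig--Webster \cite{KW1}, Moser--Webster \cite{MW}, Moser \cite{Mo} and Huang--Krantz \cite{HK}, and for all $n$ by Kenig--Webster \cite{KW2} and Huang \cite{Hu}. Global fillings of spheres in $\C^2$ were studied by Alexander \cite{Al}, Bedford \cite{Be}, Bedford--Gaveau \cite{BG} and Bedford--Klingenberg \cite{BK}, among others. For $n\ge3$ the CR singularities are no longer isolated. Gupta and Wawrzyniak \cite{GW} solved the global problem, in every dimension, for small perturbations of the boundary $\sn$ of the ball
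\[
\bn=\{(z,w)\in\C\times\C^{n-1}:|z|^2+|w|^2\le1,\ \ima w=0\}.
\]
Our purpose is to give a short proof of their theorem, in the following form.

\begin{theorem}\label{thm_main}
Let $n\ge2$ and $\delta>0$. There is an $\eps>0$ with the following property. Suppose that $k\ge1$, $\psi\in\cont^{3k+1}(\sn;\Cn)$ and $\|\psi\|_{\cont^2}<\eps$. Put $\Psi=\id+\psi$ and $S=\Psi(\sn)$. Then there is a compact $(n+1)$-dimensional $\cont^k$ submanifold with boundary $M\subset\Cn$ such that:
\begin{enumerate}
\item $\bdy M=S$.
\item $M$ is foliated by an $(n-1)$-parameter family of embedded analytic disks attached to $S$. As in $\bn$, the leaves shrink to points at the CR singularities.
\item $\Psi$ extends to a $\cont^k$ diffeomorphism $j:\bn\to M$ with $\|j-\id\|_{\cont^1}<\delta$. If $m\le k$ and $\|\psi\|_{\cont^{3m+1}}$ is below a constant depending only on $n,m,\delta$, then we can take $\|j-\id\|_{\cont^m}<\delta$.
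\item If $\psi$ is $\cont^\infty$, then $M$ is $\cont^\infty$ up to its boundary.
\item If $\psi$ is real analytic, then $M$ is real analytic up to its boundary.
\item $M=\widetilde S=\widehat S$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.1]{GW}, $k$ is large, and $\psi$ is of class $\cont^{3k+7}$ and small in $\cont^3$. Part (6) is proved there only when $\psi$ is real analytic with a complexification that is small on a fixed neighborhood of the sphere. Whether that hypothesis is needed is left open. Theorem~\ref{thm_main} shows that it is not.

In one respect the statement in \cite{GW} goes beyond ours: its part (3) asserts $\|j-\id\|_{\cont^2}<\delta$ for all $\cont^3$-small $\psi$. \emph{That assertion is false}, even for real-analytic $\psi$ (Proposition~\ref{prop_example}). What the argument in \cite[\S4]{GW} yields is the $\cont^1$ estimate in (3) above. By the second half of (3), the $\cont^2$ estimate does hold when $\psi$ is $\cont^7$-small. By Cauchy's estimates, this covers the perturbations allowed in part (6) of \cite{GW}. All the other assertions of that theorem are contained in Theorem~\ref{thm_main}.

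The proof in \cite{GW} builds the large disks by Alexander's method and proves their smoothness with the theory of partial indices. It takes the small disks, and their regularity, from \cite{KW2,Hu}, and patches the two families. For (6), it complexifies the construction and flattens $M$. We use none of these steps. Our proof has three.

First, we center the disks on an $(n-1)$-dimensional axis through the CR singularities, and divide the attaching equation by the square of the radius $r$. The new equation is uniformly nondegenerate, even at $r=0$. One contraction in one Sobolev space then gives all the disks, and the implicit function theorem gives their regularity. Second, the Taylor coefficients in $r$ of the rescaled disks are polynomials of controlled degree, because they solve Dirichlet problems on an ellipse. This lets us undo the rescaling, in the finitely smooth and real-analytic cases alike. Third, if $\widehat S$ were larger than $M$, a Gaussian centered along a suitable leaf would violate Rossi's local maximum principle. That principle is the only non-elementary result on hulls that we quote.

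Several ingredients are borrowed. Rescaling by the radius goes back to \cite{Bi,KW1}, and analytic dependence on $r$ through $r=0$ is central to \cite{HK,Hu}. Lemma~\ref{lem_weight} is a version of the formal flattening of Kenig and Webster, and rests on Fischer's argument for the Dirichlet problem on an ellipse (see \cite{KS}). Gaining regularity from an artificial group parameter is a device of Angenent \cite{An}. Barriers like those of Lemma~\ref{lem_cone} occur in \cite{BG}. The Gaussian is familiar from \cite{BT}, and we choose its center by doubling variables, as for viscosity solutions \cite{CIL}. Recently, Guilfoyle and Klingenberg \cite{GK} gave a different blow-up approach to local regularity, with a smaller loss of derivatives. It concerns surfaces with nonzero Bishop invariant, whereas the invariant of $\sn$ is zero.

\subsection{Plan of the paper}
Section~\ref{sec_prelim} fixes defining functions for $S$ and constructs the axis. Section~\ref{sec_disks} constructs the disks and studies them as $r\to0$. Parts (1) to (5) are proved in Section~\ref{sec_M}, and part (6) in Section~\ref{sec_hull}. Section~\ref{sec_example} contains the counterexample.

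\section{Notation and other preliminaries}\label{sec_prelim}

\subsection{Notation and setup}\label{subsec_setup}
We use the following conventions.
\begin{itemize}
\item Points of $\Cn$ are written $(z,w)$, with $w=u+iv\in\C^{n-1}$, and $x=(z,u)\in\C\times\rl^{n-1}$. The dot product on $\C^{n-1}$ is bilinear. The unit disk is $\Delta$.
\item $N=3k+1$ and $\ell=N-3=3k-2$. The \emph{analytic case} is the case of real-analytic $\psi$.
\item The constants in $O(\eps)$ depend only on $n$. We decrease $\eps$ finitely many times, never in a way that depends on $k$.
\item A superscript $0$ marks the object corresponding to $\psi=0$.
\end{itemize}

We first extend $\psi$ to $\C\times\rl^{n-1}$, keeping its regularity, so that it is $O(\eps)$ in $\cont^2(\{|x|\le11\})$. Outside the analytic case, take $\psi_1(x)=\kappa(|x|)\psi(x/|x|)$, where $\kappa$ is smooth, vanishes near $0$, and has $\kappa(1)=1$. In the analytic case, the harmonic extension of $\psi$ is real analytic on the closed unit ball. Composing it with $x\mapsto 2x/(1+|x|^2)$ gives a global real-analytic extension $\psi_2$. Write $\psi_1=\psi_2+(|x|^2-1)q$ with $q$ smooth, and replace $q$ by a polynomial that is $\cont^2$-close to it. The same construction works with any one $\cont^m$ norm in place of the $\cont^2$ norm.

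Write $x+\psi(x)=\chi(x)+(0,i\nu(x))$, where $\chi$ takes values in $\C\times\rl^{n-1}$ and $\nu$ in $\rl^{n-1}$. Since $\chi$ is $\cont^2$-close to $\id$, we may define, for $|x|\le10$,
\[
\rho=|\chi^{-1}|^2-1,\qquad h=\nu\circ\chi^{-1},\qquad R(z,w)=\big(\rho(x),\,v-h(x)\big)\in\rl\times\rl^{n-1}.
\]
Then $S=\{R=0\}$, the map $R$ is as regular as $\psi$, and
\[
R=R^0+O(\eps)\ \text{ in }\cont^2,\qquad R^0=(|x|^2-1,\,v).
\]
In particular, $\rho$ is strictly convex. We set $\Omega=\{\rho<0\}$, so that $\overline\Omega=\chi(\bn)$, and $e=(1,0)\in\rl\times\rl^{n-1}$.

\subsection{On the structure of $\Sing S$}
The kernel of $d(v-h)$ contains exactly one complex line. It is spanned by $(1,\alpha(x))$, where $\alpha=2i(\id-ih_u)^{-1}h_z$ is $O(\eps)$ in $\cont^1$. The form $d\rho$ also vanishes on this line if and only if
\[
\rho_z+\tfrac12\rho_u\cdot\alpha=0 .
\]
The left side is $\bar z+O(\eps)$ in $\cont^1$. Hence, for $u=t$ with $|t|\le2$, the equation has a unique solution $z=b(t)$, and $b=O(\eps)$ in $\cont^1$. Put
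\begin{gather*}
c(t)=\big(b(t),\,t+ih(b(t),t)\big),\qquad \sigma(t)=-\rho(b(t),t),\\
a(t)=\alpha(b(t),t),\qquad L(t)=(1,a(t)).
\end{gather*}
These maps are $\cont^{N-1}$, and real analytic in the analytic case. In $\cont^1$, the maps $c,\sigma,L$ are within $O(\eps)$ of $(0,t)$, $1-|t|^2$ and $(1,0)$, respectively. By construction,
\begin{equation}\label{eq_axis}
R(c)=-\sigma e,\qquad dR(c)(ZL)=0\quad\text{for all }Z\in\C .
\end{equation}
The function $\sigma$ is positive for $|t|\le\frac12$, strictly decreasing along rays for $|t|\ge\frac12$, and negative for $|t|=2$. So $T=\{\sigma\ge0\}$ is a star-shaped closed $(n-1)$-ball with $\bdy T=\{\sigma=0\}$. The set $\Sing S$ of points where $S$ has a complex tangent line is $c(\bdy T)$.

\section{Across the set of CR singularities}\label{sec_disks}

\subsection{Preliminaries}
Let $\sH$ be the Sobolev space of absolutely continuous functions on $\bdy\Delta$ with derivative in $L^2$. It is a Banach algebra, it embeds in $\cont(\bdy\Delta)$, and rotations act on it isometrically. We use the following standard facts about composition. If $F$ is $\cont^{m+1}$, then $y\mapsto F\circ y$ is a $\cont^m$ map on $\sH$, whose derivative is multiplication by $dF\circ y$. It is analytic if $F$ is real analytic. Also,
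\begin{equation}\label{eq_comp}
\|F\circ y\|\le C\|F\|_{\cont^1}(1+\|y\|).
\end{equation}
These follow from the chain rule, by induction on $m$ and by complexifying $F$. They hold for vector-valued $y$, and so also with finite-dimensional parameters.

Let $X$ be the real Banach space of pairs $y=(\varphi,\gamma)\in\sH\times\sH^{n-1}$ that extend holomorphically to $\Delta$ with $\ima\varphi(0)=0$ and $\rea\gamma(0)=0$. By Parseval's identity, $y\mapsto(\rea\varphi,\ima\gamma)$ is an isomorphism from $X$ onto $\sH(\bdy\Delta;\rl^n)$.

We now rescale. The radius $r\in\rl$ and the center $t\in\rl^{n-1}$ are treated as independent parameters, with $|r|,|t|<2$. For $Z\in\C$ and $W\in\C^{n-1}$ with $|Z|<2$ and $|W|<1$, set
\[
P=c(t)+rZL(t)+r^2(0,W),\qquad E(Z,W;r,t)=\frac{R(P)-R(c(t))}{r^2}-e .
\]
By \eqref{eq_axis},
\begin{equation}\label{eq_attach}
\text{if } r^2=\sigma(t)>0,\text{ then }E=0\iff P\in S.
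\end{equation}
For the unperturbed sphere,
\[
E^0=\big(|Z|^2-1+2t\cdot\rea W+r^2|\rea W|^2,\ \ima W\big).
\]

\begin{lemma}\label{lem_E}
The map $E$ extends across $r=0$ as a $\cont^{N-2}$ map, real analytic in the analytic case. As functions of $(Z,W)$, and uniformly in $(r,t)$,
\[
E-E^0=O(\eps)\ \text{in }\cont^2,\qquad r\bdy_r(E-E^0),\ r^2\bdy_t(E-E^0)=O(\eps)\ \text{in }\cont^1 .
\]
\end{lemma}

\begin{proof}
Put $Y=ZL+r(0,W)$, so that $P=c+rY$. Taylor's formula and \eqref{eq_axis} give
\[
E=dR(c)(0,W)-e+\int_0^1(1-\lambda)\,d^2R(c+\lambda rY)(Y,Y)\,d\lambda ,
\]
which proves the first claim. As a function of $(Z,W)$, the map $E$ has $1$-jet $dR(c)(0,W)-e$ at the origin. Its Hessian is $d^2R(P)(\dot Y,\dot Y)$, where $\dot Y=\dot ZL+r(0,\dot W)$. Both are within $O(\eps)$ of their values for $\psi=0$, which gives the $\cont^2$ estimate. The other two estimates follow from the identities
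\[
r\bdy_rE=d_{Z,W}E\,(Z,2W)-2(E+e),\qquad r^2\bdy_tE=dR(P)(c'+rZL')-dR(c)c' . \qedhere
\]
\end{proof}

\subsection{Existence of the disks}
The next proposition produces each rescaled disk as a graph $W=G(Z;r,t)$.

\begin{Prop}\label{prop_disks}
There is a $\cont^\ell$ family of conformal maps $f(\cdot\,;r,t):\cdisc\to\overline{D(r,t)}\subset\C$, with $f=\xi+O(\eps)$ in $\cont^1(\cdisc)$, and a $\cont^\ell$ map
\[
G:\cG=\{(Z,r,t):|r|,|t|<2,\ Z\in\overline{D(r,t)}\}\to\C^{n-1},
\]
holomorphic in $Z$, such that
\begin{itemize}
\item[$(a)$] $E(Z,G(Z;r,t);r,t)=0$ for $Z\in\bdy D(r,t)$;
\item[$(b)$] $G$, $G_Z$, $rG_r$ and $r^2G_t$ are $O(\eps)$;
\item[$(c)$] $D(-r,t)=-D(r,t)$ and $G(-Z;-r,t)=G(Z;r,t)$.
\end{itemize}
In the analytic case, $G$ extends real analytically to a neighborhood of each point of $\cG$.
\end{Prop}

\begin{proof}
For small $y=(\varphi,\gamma)\in X$ and an auxiliary parameter $\theta\in\rl$, define
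\[
\cE(y;\theta,r,t)(\xi)=E\big(e^{i\theta}\xi(1+\varphi(\xi)),\,\gamma(\xi);\,r,t\big),\qquad\xi\in\bdy\Delta .
\]
This is a $\cont^\ell$ map into $\sH(\bdy\Delta;\rl^n)$, analytic in the analytic case. We have $\cE^0(0;\theta,r,t)\equiv0$, and the derivative of $\cE^0$ in $y$ at $0$ is
\[
\cA(\varphi,\gamma)=(2\rea\varphi+2t\cdot\rea\gamma,\ \ima\gamma).
\]
The second component determines $\gamma$, and the first then determines $\varphi$. So $\cA$ is invertible, with $\|\cA^{-1}\|\le C$. By Lemma~\ref{lem_E} and \eqref{eq_comp},
\[
\cE(0)=O(\eps),\qquad D_y\cE(y)=\cA+O(\eps+\|y\|).
\]
Hence, for small $\eps$, the map $y\mapsto y-\cA^{-1}\cE(y)$ is a $\frac12$-contraction of a ball about $0$ whose radius depends only on $n$. Thus $\cE$ has a unique zero $y(\theta,r,t)$ in this ball, and $y=O(\eps)$. By the implicit function theorem, $y$ is a $\cont^\ell$ (or analytic) function of $(\theta,r,t)$ with values in $X$.

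Let $\bdy$ be one of $\bdy_\theta$, $r\bdy_r$, $r^2\bdy_{t_i}$. Since $(\bdy\cE^0)(0)=0$, Lemma~\ref{lem_E} and \eqref{eq_comp} give $(\bdy\cE)(y)=O(\eps+\|y\|)$. Therefore
\begin{equation}\label{eq_dy}
\bdy y=-(D_y\cE)^{-1}(\bdy\cE)(y)=O(\eps).
\end{equation}

By uniqueness, and because $E(-Z,W;-r,t)=E(Z,W;r,t)$,
\begin{equation}\label{eq_sym}
y(\theta,r,t)(\xi)=y(0,r,t)(e^{i\theta}\xi),\qquad y(\theta+\pi,-r,t)=y(\theta,r,t).
\end{equation}
From now on, write $(\varphi,\gamma)(\xi;r,t)=y(0,r,t)(\xi)$. The first identity turns $\bdy_\theta$ into $i\xi\bdy_\xi$. Since the norm of $X$ dominates the supremum over $\cdisc$, it follows that $(\varphi,\gamma)$ is $\cont^\ell$ in $(\xi,r,t)$ up to $|\xi|=1$. (Near $\xi=0$, use Cauchy's formula.) In the analytic case, the boundary values $y(\theta,r,t)(1)$ are real analytic in $(\theta,r,t)$. Their Fourier coefficients then decay exponentially, locally uniformly for complex $(r,t)$ near the real ones. So $(\varphi,\gamma)$ extends analytically across $|\xi|=1$.

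Put $f=\xi(1+\varphi)$. By \eqref{eq_dy} and the maximum principle, $f_\xi-1$ and $\gamma_\xi$ are $O(\eps)$ on $\cdisc$. In particular, $f$ embeds $\cdisc$. Define $G$ by $G(f(\xi;r,t);r,t)=\gamma(\xi;r,t)$. It has the stated regularity, and $(a)$ is the equation $\cE=0$. Part $(b)$ follows from \eqref{eq_dy}, since $G_Z=\gamma_\xi/f_\xi$, $G_r=\gamma_r-G_Zf_r$ and $G_t=\gamma_t-G_Zf_t$. Part $(c)$ follows from \eqref{eq_sym} with $\theta=\pi$ in the first identity and $\theta=0$ in the second.
\end{proof}

\subsection{Regularity at the CR singularities}
For a function $V$ on $\cG$, write
\[
V_m(Z;t)=\tfrac1{m!}\bdy_r^mV(Z;0,t).
\]
Suppose that $V$ is $\cont^m$, with $m\le\ell$, and that $V_0=\dots=V_{m-1}=0$. Then all derivatives of $V$ in $(Z,r)$ of order at most $m$ vanish on $\{r=0\}$, except possibly $\bdy_r^mV$. So Taylor's formula in $r$, with $\xi\in\cdisc$ and $t$ fixed, gives
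\begin{equation}\label{eq_taylor}
V\big(f(\xi;r,t);r,t\big)=r^mV_m\big(f(\xi;0,t);t\big)+o(r^m),
\end{equation}
uniformly in $\xi$ and locally uniformly in $t$.

\begin{definition}
Let $V\in\cont^p(\cG)$ be holomorphic in $Z$, and let $d\in\mathbb Z$. We say that $V$ has \emph{weight $d$} if, for every $t$ and every $m\le p$, the function $V_m(\cdot\,;t)$ is a linear combination of the monomials $Z^{m+d-2i}$ with $0\le2i\le m+d$. In particular, $V_m=0$ when $m+d<0$.
\end{definition}

The point of the definition is that $r^d\cdot r^mZ^{m+d-2i}=(rZ)^{m+d-2i}(r^2)^i$ is a monomial in $rZ$ and $r^2$.

\begin{lemma}\label{lem_weight}
The map $G$ has weight $2$.
\end{lemma}

\begin{proof}
Fix $t$, omit it from the notation, and let $D=D(0,t)$. Each $G_m$, $m\le\ell$, is holomorphic on $D$ and continuous on $\overline D$. By Proposition~\ref{prop_disks}$(c)$, it has the parity of $m$. It remains to show that it is a polynomial of degree at most $m+2$.

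Write $E=(A,B)$, with $A$ scalar. By Taylor's formula for $R$ at $c$, the coefficient $(A_m,B_m)$ of $r^m$ in $E$ is a real polynomial in $(Z,W)$. Its degree is at most $m+2$ if $W$ and $\overline W$ are counted twice. Together with the claim on $G_m$, we construct $\rl^{n-1}$-valued polynomials $q_m(Z,\bar Z)$ of degree at most $m$ such that
\begin{equation}\label{eq_formal}
\Big(B-A\sum_{i\le m}r^iq_i\Big)\Big(Z,\ \sum_{i\le m}r^iG_i(Z);\ r\Big)=o(r^m)
\end{equation}
for all $Z$ near $\overline D$.

Let $m=0$. The map $(A_0,B_0)$ is the sum of $-e$, a real-linear map of $W$, and a real quadratic form in $Z$. Its coefficients are within $O(\eps)$ of those of $(|Z|^2-1+2t\cdot\rea W,\ \ima W)$. Choose the constant $q_0=O(\eps)$ so that $B_0-A_0q_0$ has no $|Z|^2$ term. Then
\[
B_0-A_0q_0=\ima(\Lambda W+\beta Z^2)+q_0
\]
for some $\beta\in\C^{n-1}$ and some complex matrix $\Lambda=\id+O(\eps)$. For $W=G_0(Z)$, this is harmonic on $D$ and zero on $\bdy D$, so it vanishes identically. Hence $\Lambda G_0+\beta Z^2$ is constant, $G_0$ has degree at most $2$, and \eqref{eq_formal} holds. Moreover,
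\[
Q(Z)=A_0(Z,G_0(Z))
\]
is a real polynomial of degree at most $2$ that vanishes on $\bdy D$. It is nonzero, as $Q(0)=-1+O(\eps)$.

Now let $m\ge1$, and assume the claims for all smaller indices. Take the left side of \eqref{eq_formal} with both sums stopped at $i=m-1$. Its Taylor expansion in $r$ begins with $r^mp_m(Z,\bar Z)$, where $p_m$ is a polynomial of degree at most $m+2$. On the other hand, $B-A\sum_{i<m}r^iq_i$ vanishes at $(Z,G(Z;r);r)$ when $Z=f(\xi;r)$ and $|\xi|=1$. Apply \eqref{eq_taylor} to $G-\sum_{i<m}r^iG_i$, divide by $r^m$, and let $r\to0$. We get
\[
p_m+\ima(\Lambda G_m)=0\quad\text{on }\bdy D .
\]
The linear map $q\mapsto\bdy_Z\bdy_{\bar Z}(Qq)$ sends the real polynomials of degree at most $m$ to themselves. It is injective, because a harmonic function vanishing on $\bdy D$ is zero. So it is onto, and we can choose $q_m$ such that $p_m-Qq_m$ is harmonic. By the maximum principle,
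\begin{equation}\label{eq_step}
p_m-Qq_m+\ima(\Lambda G_m)=0\quad\text{on }D .
\end{equation}
Thus $G_m$ is a polynomial of degree at most $m+2$, and \eqref{eq_step} is an identity of polynomials. Its left side is the coefficient of $r^m$ in \eqref{eq_formal}. This completes the induction.
\end{proof}

We now undo the rescaling. For $r>0$ and $(Z,r,t)\in\cG$, define
\[
\Gamma(z,s,t)=r^2G(Z;r,t),\qquad\text{where } z=rZ,\quad s=r^2 .
\]

\begin{Prop}\label{prop_gamma}
The map $\Gamma$ and its first derivatives are $O(\eps)$. Its derivatives of order at most $k$ extend continuously to the points $(0,0,t)$. In the analytic case, $\Gamma$ extends real analytically to a neighborhood of these points.
\end{Prop}

\begin{proof}
For $V$ holomorphic in $Z$, regard $r^dV$ as a function of $(z,s,t)$. Then
\[
\bdy_z(r^dV)=r^{d-1}V_Z,\qquad \bdy_t(r^dV)=r^dV_t,\qquad
\bdy_s(r^dV)=r^{d-2}\,\frac{d\cdot V+rV_r-ZV_Z}{2}.
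\]
With $d=2$ and $V=G$, the first claim follows from Proposition~\ref{prop_disks}$(b)$.

If $V$ has weight $d$, then $V_Z$ has weight $d-1$ and $V_t$ has weight $d$. Also $d\cdot V+rV_r-ZV_Z$ has weight $d-2$, because this operator multiplies $r^mZ^{m+d-2i}$ by $2i$ and so kills the top monomial. By Lemma~\ref{lem_weight}, each derivative of $\Gamma$ of order at most $k$ is therefore of the form $r^dV$, where $V$ has weight $d\ge2-2k$ and is of class $\cont^{\ell-k}=\cont^{2k-2}$. If $d>0$, this tends to $0$ with $r$. If $d\le0$, then $V_m=0$ for $m<-d$, and $V_{-d}$ depends only on $t$. By \eqref{eq_taylor}, $r^dV\to V_{-d}(t)$ locally uniformly. This proves the second claim.

In the analytic case, expand $G=\sum g_{pm}(t)Z^pr^m$ near $(0,0,t_0)$. The coefficients are holomorphic on a fixed complex neighborhood of $t_0$, where $|g_{pm}|\le C^{p+m+1}$ for some $C\ge1$. By Lemma~\ref{lem_weight}, $g_{pm}=0$ unless $m+2=p+2i$ for an integer $i\ge0$. Hence
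\[
r^2G=\sum_{p+2i\ge2}g_{p,\,p+2i-2}(t)\,z^ps^i .
\]
The coefficient of $z^ps^i$ is bounded by $C^{2p+2i}$, so the series converges on a full neighborhood of $(0,0,t_0)$. For small $r>0$, its sum equals $\Gamma$ near $z=0$. By the identity theorem in $z$, it equals $\Gamma$ on all of $r\overline{D(r,t)}$.
\end{proof}

\section{Proof of parts (1) to (5) in Theorem~\ref{thm_main}}\label{sec_M}

\subsection{Constructing $M$}
We now tie the radius to the center by setting $r=\sqrt{\sigma(t)}$. For $t\in\intr T$, let $D_t=b(t)+rD(r,t)$, and put
\[
\cD=\{(z,t):t\in\intr T,\ z\in D_t\}.
\]
This is a bounded connected open set. Its boundary consists of the points $(z,t)$ with $z\in\bdy D_t$ and the points $(b(t),t)$ with $t\in\bdy T$. On $\overline\cD$, define
\[
g(z,t)=t+ih(b(t),t)+(z-b(t))\,a(t)+\Gamma\big(z-b(t),\sigma(t),t\big).
\]
For $z=b(t)+rZ$, the point $(z,g(z,t))$ is the point $P$ with $W=G(Z;r,t)$. So \eqref{eq_attach} and Propositions~\ref{prop_disks} and~\ref{prop_gamma} give the following.
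\begin{itemize}
\item[$(i)$] $g$ is holomorphic in $z$, and $(z,g(z,t))\in S$ for $(z,t)\in\bdy\cD$.
\item[$(ii)$] $g-t$ and its first derivatives are $O(\eps)$.
\item[$(iii)$] The derivatives of $g$ of order at most $k$ are continuous on $\overline\cD$. In the analytic case, $g$ extends real analytically near each point of $\overline\cD$.
\end{itemize}
Let $\Delta_t=\{(z,g(z,t)):(z,t)\in\overline\cD\}$ and $M=\bigcup_{t\in T}\Delta_t$. For $t\in\intr T$, the leaf $\Delta_t$ is a closed embedded analytic disk attached to $S$. For $t\in\bdy T$, it is the point $c(t)\in\Sing S$.

\subsection{$M$ as a graph}
Consider $\Pi(z,t)=(z,\rea g(z,t))$. By $(ii)$, $d\Pi=\id+O(\eps)$, and by $(i)$, $\Pi(\bdy\cD)\subset\bdy\Omega$. Since $\rho$ is strictly convex and $\Pi$ is harmonic in $z$, the function $\rho\circ\Pi$ is strictly subharmonic in $z$. Hence $\Pi(\cD)\subset\Omega$. So $\Pi:\cD\to\Omega$ is a proper local diffeomorphism, and thus a covering. As $\cD$ is connected and $\Omega$ is convex, it is a diffeomorphism.

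The inverse has the form $(z,u)\mapsto(z,\tau(z,u))$. It has bounded derivative on the convex set $\Omega$, so it extends continuously to $\overline\Omega$. By continuity, the extension inverts $\Pi:\overline\cD\to\overline\Omega$. Therefore
\[
M=\{(z,u+iH(z,u)):(z,u)\in\overline\Omega\},\qquad H(z,u)=\ima g(z,\tau(z,u)).
\]
The derivatives of $\tau$ and $H$ of order at most $k$ are polynomials in the derivatives of $g$ of order at most $k$ and in $1/\det d\Pi$, evaluated at $(z,\tau)$. By $(iii)$, $\tau$ and $H$ lie in $\cont^k(\overline\Omega)$. By $(i)$, $H=h$ on $\bdy\Omega$, which proves (1). The leaves $\Delta_t$ lie over the fibers of the submersion $\tau$, which proves (2).

Neither $\eps$ nor the construction depends on $k$, so (4) follows. In the analytic case, $(iii)$ and the inverse function theorem extend $\tau$ and $H$ real analytically across $\bdy\Omega$. Since $\bdy\Omega$ is then real analytic, (5) follows.

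For (3), let $j(x)=\chi(x)+(0,iH(\chi(x)))$. This is a $\cont^k$ diffeomorphism from $\bn$ onto $M$ that extends $\Psi$. By $(ii)$, $H=O(\eps)$ in $\cont^1$, so $\|j-\id\|_{\cont^1}=O(\eps)$.

Finally, let $\psi\to0$ in $\cont^{3m+1}$, choose extensions in \S\ref{subsec_setup} that do the same, and follow the construction with $k=m$. Then $E\to E^0$ in $\cont^{3m-1}$, so $\cE\to\cE^0$ in $\cont^{3m-2}$. Differentiating $\cE(y)=0$ shows that $y\to0$ in $\cont^{3m-2}$. Hence $(f,G)\to(\xi,0)$ in the same norm. The Taylor formula behind \eqref{eq_taylor} then bounds each term $r^dV$ in the proof of Proposition~\ref{prop_gamma} by a constant times $\|G\|_{\cont^{3m-2}}$. Thus $\Gamma$, $g-t$, $H$ and $j-\id$ tend to $0$ in $\cont^m$. This completes the proof of (3).

\section{Proof of (6) in Theorem~\ref{thm_main}}\label{sec_hull}

\subsection{The polynomially convex hull of $S$}
We use Rossi's local maximum principle \cite{Ro} (see also \cite{St}) in this form: \emph{if $K\subset\Cn$ is compact, $p_0\in\widehat K$, and $U$ is a closed ball centered at $p_0$ and disjoint from $K$, then $p_0$ lies in the polynomially convex hull of $\widehat K\cap\bdy U$.}

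The maximum principle on the leaves gives
\[
M\subset\widehat S\subset\conv S\subset\{(z,w):(z,u)\in\overline\Omega\}.
\]
The next lemma will keep our argument away from $S$.

\begin{lemma}\label{lem_cone}
If $(z,u+iv)\in\conv S$ and $(z,u'+iv')\in S$, then $|v-v'|\le|u-u'|$.
\end{lemma}

\begin{proof}
Let $x=(z,u)$ and $x'=(z,u')$. For a suitable $C$ and every unit vector $\omega\in\rl^{n-1}$, the function $\omega\cdot(v-h)+C\eps\rho$ is convex. It vanishes on $S$, so it is nonpositive on $\conv S$. Thus $|v-h(x)|\le C\eps|\rho(x)|$. Since $\rho(x')=0$ and $v'=h(x')$,
\[
|v-v'|\le C\eps|\rho(x)-\rho(x')|+|h(x)-h(x')|\le C'\eps|u-u'| . \qedhere
\]
\end{proof}

\begin{Prop}\label{prop_poly}
$\widehat S=M$.
\end{Prop}

\begin{proof}
Consider the compact set of pairs $p=(z,u+iv)\in\widehat S$ and $p'=(z,u'+iv')\in M$ with the same first coordinate. Suppose that $\widehat S\ne M$. Since $M$ is a graph over $\overline\Omega$, some pair has $u=u'$ and $v\ne v'$. So, for small $\eta>0$, the function
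\[
\Phi(p,p')=|v-v'|^2-|u-u'|^2+\eta|p|^2
\]
attains its maximum at a pair $(p_0,p_0')$ with $|v-v'|>|u-u'|$. Both points lie in $\conv S$, so by Lemma~\ref{lem_cone} neither lies in $S$. In particular, $p_0'=(z_0,g(z_0,t))$ for some $(z_0,t)\in\cD$.

Let $U$ be a small closed ball centered at $p_0$, disjoint from $S$, on which $z\in D_t$. The function
\[
F(p)=-(w-g(z,t))\cdot(w-g(z,t))+2\eta\, p\cdot\overline{p_0},\qquad p=(z,w),
\]
is holomorphic near $U$. For $p\in\widehat S\cap U$, we have
\[
\Phi\big(p,(z,g(z,t))\big)=\rea F(p)+\eta|p-p_0|^2-\eta|p_0|^2 .
\]
By maximality, $\rea F(p)\le\rea F(p_0)-\eta|p-p_0|^2$ on $\widehat S\cap U$. Thus $|e^F|$ is strictly larger at $p_0$ than anywhere on $\widehat S\cap\bdy U$. Since $e^F$ is a uniform limit of polynomials on $U$, this contradicts Rossi's principle.
\end{proof}

\subsection{The envelope of holomorphy of $S$}
We show, by the usual continuity argument, that the restriction map $\hol(M)\to\hol(S)$ is bijective. It is injective because $M$ is connected.

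For surjectivity, let $\phi\in\hol(S)$. Recall that an element of $\hol(K)$ is the same as a continuous section over $K$ of the sheaf of holomorphic functions. Parametrize the leaves by the maps $F_t:\cdisc\to\Delta_t$ with first component $b(t)+rf(\xi;r,t)$, where $r=\sqrt{\sigma(t)}$. These maps are jointly continuous on $\cdisc\times T$. Call $t$ \emph{good} if some $\phi_t\in\hol(\Delta_t)$ agrees with $\phi$ near $\Delta_t\cap S$. Such a $\phi_t$ is unique, and every $t\in\bdy T$ is good.

Let $t$ be good. By the maximum principle, each derivative of $\phi_t$ is bounded on $\Delta_t$ by the maximum over $S$ of the same derivative of $\phi$. By Cauchy's estimates for $\phi$, there is an $\eta>0$, independent of $t$, such that the Taylor series of $\phi_t$ at every point of $\Delta_t$ converges on the ball of radius $\eta$. We take $\eta$ so small that $\phi$ is holomorphic on the $\eta$-neighborhood of $S$. If $\sup|F_{t'}-F_t|<\eta$, assign to the point $F_{t'}(\xi)$ the germ of the series centered at $F_t(\xi)$. These germs vary continuously with $(\xi,t')$, and they equal $\phi$ when $|\xi|=1$. So $t'$ is good.

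Since $T$ is compact and connected, every $t\in T$ is good. The same construction shows that the germs of the $\phi_t$ form a continuous section over $M$. This section extends $\phi$.

Thus $\hol(S)\cong\hol(M)$. The spectrum of $\hol(M)$ is $M$, as it is for any polynomially convex compact set. Indeed, a character acts on polynomials as evaluation at some point $p$. If $p\notin M$, some polynomial $q$ has $q(p)=1>\max_M|q|$, and the character would kill the unit $1-q$. So $p\in M$, and Hefer's lemma on a Stein neighborhood of $M$ shows that the character is evaluation at $p$ on all of $\hol(M)$. Hence $\widetilde S=M$, and Theorem~\ref{thm_main} is proved. \qed

\section{On the norm in part (3)}\label{sec_example}

The following example reflects the loss of about half of the derivatives at an elliptic point, which is known from \cite{Hu}.

\begin{Prop}\label{prop_example}
There is a $\delta>0$ such that, for every $\eps>0$, some real-analytic $\psi$ with $\|\psi\|_{\cont^3}<\eps$ has the following property. No manifold $M$ satisfying $(1)$ and $(2)$ admits a diffeomorphism $j:\bn\to M$ with $\|j-\id\|_{\cont^2}<\delta$.
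\end{Prop}

\begin{proof}
Fix a unit vector $\omega\in\rl^{n-1}$ and a small $\eta>0$. For $0<\lambda\le1$, define on $\bn$
\[
H_\lambda(z,u)=\eta\lambda^3e^{-(1-|u|^2)/\lambda^2}\omega ,
\]
and let $\psi$ be the restriction of $(0,iH_\lambda)$ to $\sn$. There $H_\lambda=\eta\lambda^3e^{-|z|^2/\lambda^2}\omega$. So $\|\psi\|_{\cont^3}\le C\eta<\eps$ for all $\lambda$, if $\eta$ is small enough.

Since $H_\lambda$ does not depend on $z$, its graph is a union of flat disks attached to $S$, and so lies in $\widehat S$. By Section~\ref{sec_M} and Proposition~\ref{prop_poly}, $\widehat S$ is itself a graph over $\bn$. Hence $\widehat S$ is the graph of $H_\lambda$, and it contains any $M$ satisfying (1) and (2).

Suppose that $\|j-\id\|_{\cont^2}<\delta$, with $\delta$ small. The $(z,u)$-component $j_1$ of $j$ is $\cont^2$-close to $\id$ and preserves $\sn$, so it is a diffeomorphism of $\bn$. The $v$-component of $j$ is $H_\lambda\circ j_1$. Therefore $\|H_\lambda\|_{\cont^2}\le C\delta$. But the second derivative of $H_\lambda$ at $(0,\omega)$ in the direction $(0,\omega)$ has length at least $4\eta/\lambda$. This is a contradiction for small $\lambda$.
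\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} H. Alexander, \emph{Hulls of deformations in $\Cn$}, Trans. Amer. Math. Soc. \textbf{266} (1981), 243--257.

\bibitem{An} S. B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{BT} M. S. Baouendi and F. Treves, \emph{A property of the functions and distributions annihilated by a locally integrable system of complex vector fields}, Ann. of Math. \textbf{113} (1981), 387--421.

\bibitem{Be} E. Bedford, \emph{Levi flat hypersurfaces in $\C^2$ with prescribed boundary: stability}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{9} (1982), 529--570.

\bibitem{BG} E. Bedford and B. Gaveau, \emph{Envelopes of holomorphy of certain $2$-spheres in $\C^2$}, Amer. J. Math. \textbf{105} (1983), 975--1009.

\bibitem{BK} E. Bedford and W. Klingenberg, \emph{On the envelope of holomorphy of a $2$-sphere in $\C^2$}, J. Amer. Math. Soc. \textbf{4} (1991), 623--646.

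\bibitem{Bi} E. Bishop, \emph{Differentiable manifolds in complex Euclidean space}, Duke Math. J. \textbf{32} (1965), 1--21.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem{GK} B. Guilfoyle and W. Klingenberg, \emph{The Bishop family of holomorphic discs: regularity and higher index}, arXiv:2608.21068 (2026).

\bibitem{GW} P. Gupta and C. U. Wawrzyniak, \emph{Stability of the hull(s) of an $n$-sphere in $\Cn$}, arXiv:2002.08699 (2020). All references are to the arXiv text.

\bibitem{Hu} X. Huang, \emph{On an $n$-manifold in $\Cn$ near an elliptic complex tangent}, J. Amer. Math. Soc. \textbf{11} (1998), 669--692.

\bibitem{HK} X. Huang and S. G. Krantz, \emph{On a problem of Moser}, Duke Math. J. \textbf{78} (1995), 213--228.

\bibitem{KW1} C. E. Kenig and S. M. Webster, \emph{The local hull of holomorphy of a surface in the space of two complex variables}, Invent. Math. \textbf{67} (1982), 1--21.

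\bibitem{KW2} C. E. Kenig and S. M. Webster, \emph{On the hull of holomorphy of an $n$-manifold in $\Cn$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{11} (1984), 261--280.

\bibitem{KS} D. Khavinson and H. S. Shapiro, \emph{Dirichlet's problem when the data is an entire function}, Bull. London Math. Soc. \textbf{24} (1992), 456--468.

\bibitem{Mo} J. Moser, \emph{Analytic surfaces in $\C^2$ and their local hull of holomorphy}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{10} (1985), 397--410.

\bibitem{MW} J. K. Moser and S. M. Webster, \emph{Normal forms for real surfaces in $\C^2$ near complex tangents and hyperbolic surface transformations}, Acta Math. \textbf{150} (1983), 255--296.

\bibitem{Ro} H. Rossi, \emph{The local maximum modulus principle}, Ann. of Math. \textbf{72} (1960), 1--11.

\bibitem{St} E. L. Stout, \emph{Polynomial Convexity}, Progress in Mathematics 261, Birkh\"auser, Boston, 2007.

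\end{thebibliography}

\end{document}
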